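# Dynamic Discrete Choice without a First Stage

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-step estimators of dynamic discrete choice models and games begin by estimating choice probabilities and continuation values. This requires the players' state to be observed or recoverable. When the state is large, debiased methods also require first-stage errors smaller than $N^{-1/4}$. I show that the first stage can be dropped when the data record a *payoff shifter*, that is, an independent component of a player's transitory private shock. For logit and probit shocks I derive explicit moment equalities that are linear in the payoff parameter. They hold for any state space, any unobserved information and any equilibrium selection, and they characterize the sharp identified set. Whenever the payoff parameter is identified, they estimate it at the root-$N$ rate from trajectories of logarithmic length. I also find the minimax rate in the binary probit model, and show that without a shifter the exponent $1/4$ cannot be improved.

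## 1 Introduction

Forward-looking agents respond to everything that helps them predict the future. The methods of Hotz and Miller (1993) and Bajari, Benkard and Levin (2007) require the researcher to list these variables and estimate behavior as a function of them. Semenova (2018) allows the list to be long by combining machine learning with orthogonal moment inequalities. Her analysis needs an identified first stage, estimated at rate $o(N^{-1/4})$, and a single equilibrium in the data. She leaves open how to proceed when the first stage is not identified, and which alternative policies to use.

This paper studies models in which the first stage need not be identified. Take the engine replacement problem of Rust (1987). The manager may know the condition of the engine and next year's routes, neither of which is recorded. Suppose that one component of this month's replacement cost, such as a random supplier discount, is recorded. I show that this is enough to estimate the costs without modeling what the manager knows or how the state moves.

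Two obstacles arise. Payoffs under a deviation are counterfactual. In addition, realized payoffs contain an unobserved shock on which the agent selects, and the usual correction for it is a function of the choice probabilities. The shifter removes both obstacles. Reweighting the data by its density reproduces a small change in the agent's cutoff. A suitable function of it has the same conditional mean as the total shock, and can replace that shock in realized payoffs.

My first contribution is a family of Euler equations for discrete choice that contain no choice probability, transition law or value function (Theorem 1). They require neither stationarity, Markov strategies nor a renewal action.

My second contribution is to show that these equations exhaust the model (Theorem 2). Every solution rationalizes the data under some information structure. For a known discount factor, the sharp identified set of payoff parameters is an affine subspace, and finitely many deviations determine it.

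My third contribution is a theory of estimation. The equations give root-$N$ estimators whenever payoffs are identified, and confidence regions that are valid uniformly over state spaces (Theorem 3). With probit shocks, or logit shocks of known scale, the rate is retained when the shifter's density is unknown (Theorem 4). Two lower bounds determine the cost of a weak shifter, a short trajectory, or no shifter (Theorems 5 and 6).

These results use data that existing estimators do not need: a shifter, and trajectories of length of order $\log N$. In games, rivals must not respond to the shifter directly. I do not derive the semiparametric efficiency bound, and counterfactual policies will generally still require a model of the state.

Section 2 presents the model and the simplest case. Section 3 treats identification and Section 4 treats estimation. Sections 5–7 contain the proofs.

### 1.1 Literature review

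The first related line of work debiases flexible first stages. It includes Semenova (2018), Chernozhukov et al. (2022), Adusumilli and Eckardt (2025), and the efficiency theory of van der Laan, Bibaut and Kallus (2026). These papers observe the state and impose rates on nuisance estimates. Higher-order orthogonality (Bonhomme et al., 2026) weakens such rate conditions but retains the nuisance estimates.

The second line admits unobserved states. Kasahara and Shimotsu (2009), Arcidiacono and Miller (2011) and Hu and Shum (2012) restrict them so that the first stage can be recovered. Berry and Compiani (2023) use instruments to set-identify it. The Euler equations of Aguirregabiria and Magesan (2013) and Kalouptsidi, Scott and Souza-Rodrigues (2021) take choice probabilities as inputs.

The third line extends Hansen and Singleton (1982) to discrete choice. Pakes, Porter, Ho and Ishii (2015) leave information unspecified and obtain inequalities, which need additional restrictions to handle shocks seen only by the agent. Dickstein and Morales (2018) accommodate such shocks and obtain bounds. I use a shifter to obtain equalities, at an infinite horizon.

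Several ingredients come from elsewhere. The shifter is a special regressor (Lewbel, 2000), and Heckman and Navarro (2007) use large-support variation in dynamic choice. Eisenhauer, Heckman and Vytlacil (2015) and D'Haultfœuille and Maurel (2013) recover costs from realized outcomes in static Roy models, and Mountjoy (2022) isolates margins between pairs of alternatives. Pirotta and Restelli (2016) recover rewards by setting a policy gradient to zero, given a parametric policy. Lemma 2 is a Stein–Tweedie identity of the kind studied by Raphan and Simoncelli (2011) and Torres (2026). The last step of Theorem 2 follows the obedience argument of Bergemann and Morris (2016).

## 2 Set-Up and Motivation

Player one chooses $a_t\in\mathcal A=\{0,\dots,J\}$ at dates $t=0,1,\dots$ to maximize

$$
\mathbb E\sum_{t\ge0}\beta^t\big(\pi_t(\theta)+w_t^{a_t}\big),\qquad
\pi_t(\theta)=\phi_t'\theta+y_t,\qquad w_t=z_t+\epsilon_t\in\mathbb R^J .
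$$

Here $0<\beta<1$. Superscripts denote coordinates, and vectors in $\mathbb R^J$ are assigned a zeroth coordinate equal to zero. The payoff terms $\phi_t\in\mathbb R^d$ and $y_t\in\mathbb R$ are bounded by a constant. They may depend on all players' actions and on the state, and they are recorded once realized. The shifter $z_t$ is recorded and $\epsilon_t$ is not.

Write $h_t=(a_0,\dots,a_{t-1})$, and let $hj$ denote the sequence $h$ followed by $j$. An *environment* consists of a random element $\omega$ and, for each finite sequence $h$, two objects:

- a $\sigma$-field $\mathcal I_h\subset\sigma(\omega)$, the player's information after $h$, with $\mathcal I_h\subset\mathcal I_{hj}$;
- an $\mathcal I_h$-measurable record $x_h$ in a standard Borel space, where $x_{hj}$ includes the payoff terms $(\phi_{hj},y_{hj})$ from choosing $j$ after $h$.

A strategy chooses $a_t$ after $h$ using $\mathcal I_h$ and the shocks $(z_s,\epsilon_s)_{s\le t}$. The researcher observes $x_t=x_{h_t}$, $z_t$ and $a_t$. The observed history before the date-$t$ shock is

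$$O_t=(x_0,z_0,a_0,\dots,x_{t-1},z_{t-1},a_{t-1},x_t).$$

**Assumption 1 (Shifter).** The variables $\omega,z_0,\epsilon_0,z_1,\epsilon_1,\dots$ are mutually independent. Each $z_t$ has density $f$, and each $\epsilon_t$ has law $G$ with density $g$. The player's strategy is optimal.

**Assumption 2 (Distributions).** The density $f$ is continuously differentiable, with finite second moments and finite Fisher information. The law $G$ belongs to one of two families, chosen by the researcher.

- *Probit:* $G=N(0,\Sigma)$ with $\Sigma$ positive definite.
- *Logit:* $\epsilon^j=\sigma(e_j-e_0)$, with $\sigma>0$ and $e_0,\dots,e_J$ independent standard Gumbel. In this case I also require $f(z+y)\le(1+\|y\|)^Cf(z)$ for some $C$ and all $y,z$.

Under probit, the shifter may have arbitrarily small support. Under logit, a Student $t$ shifter with finite variance and any scale qualifies.

To embed a game, fix the rivals' strategies and let $\omega$ collect their shocks, nature's moves and the equilibrium selection. This gives an environment whenever $(z_t,\epsilon_t)$ affects rivals and states only through $a_t$. Conversely, every environment arises in a game whose rivals' payoffs are unrestricted.

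**Example 1 (Replacement with unobserved information).** Let $a_t=1$ denote replacement, let $s_t$ be bounded mileage, and set $\phi_t=(-a_t,-(1-a_t)s_t)'$. The shifter is a discount on the engine. The manager may receive any signals about future mileage.

**Example 2 (Entry with multiple equilibria).** Let $a_t=1$ denote being active. Profit is linear in realized market size, the number of active rivals and an entry indicator. Firms may have private forecasts, and markets may play different history-dependent equilibria. The shifter is a confidential one-period subsidy. With alternating moves and Markov strategies it may be public, since it is bygone when the rival moves.

### 2.1 From Plug-In Inequalities to an Exact Equation

The usual approach regresses $a_t$ on $x_t$ and simulates the fitted policy. In both examples this averages over information that the player uses. The Hotz–Miller inversion is nonlinear, so the resulting bias does not vanish. The binary Gaussian case shows how a shifter avoids the problem.

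**Evaluating a deviation.** The player could act as if $w_t$ were slightly larger. The law of play under this deviation differs from the observed law by a likelihood ratio that involves only the shock distribution.

**Measuring the shock.** If $z_t\sim N(0,\tau^2)$ and $\epsilon_t\sim N(0,\sigma^2)$, set $\kappa=1+\sigma^2/\tau^2$. Then $\kappa z_t$ equals $w_t$ plus noise that is independent of all play.

In this case the argument also permits serially correlated shocks.

**Proposition 1.** *Let $J=1$ and let the shocks be Gaussian as above. Allow $w_t=\varrho w_{t-1}+z_t+\epsilon_t$, with $w_{-1}=0$ and $|\varrho|<1$, and put $Z_s=\sum_{r\le s}\varrho^{s-r}z_r$. Suppose the optimal strategy uses the shocks only through $(w_t)$. For every bounded function $q_t$ of $(x_0,a_0,\dots,a_{t-1},x_t)$,*

$$
\mathbb E\Big[q_t\sum_{s\ge t}\beta^{s-t}\Big\{z_t\big(\pi_s(\theta)+\kappa a_sZ_s\big)-\kappa\tau^2\varrho^{s-t}a_s\Big\}\Big]=0. \tag{1}
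$$

The rest of the paper takes $\varrho=0$, in which case the condition on the strategy follows from Lemma 1.

### 2.2 Overview of the Results

Let $\gamma=(\theta,\beta,G)$, with true value $\gamma_0$. The *sharp identified set* $\Gamma_I$ contains every $\gamma$ for which some environment and some optimal strategy generate the observed law of $(x_t,z_t,a_t)_{t\ge0}$.

Equation (1) is a linear instrumental variables restriction. I extend it to any number of alternatives and to logit shocks, and prove that the resulting system has solution set $\Gamma_I$. The estimator minimizes the norm of finitely many of its sample analogs.

## 3 Dynamic Games with Unobserved States

### 3.1 Optimal Behavior and a Proxy for the Shock

Let $C_j=\{w\in\mathbb R^J:w^j\ge w^i\text{ for all }i\in\mathcal A\}$.

**Lemma 1 (Cutoff rule).** *The system*

$$
Q_{hj}=\mathbb E[\pi_{hj}(\theta)+\beta V_{hj}\mid\mathcal I_h],\qquad
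V_h=\int\max_j(Q_{hj}+w^j)\,(f*g)(w)\,dw \tag{2}
$$

*has a unique uniformly bounded solution. Put $v_h^j=Q_{hj}-Q_{h0}$. A strategy is optimal if and only if $v_{h_t}+w_t\in C_{a_t}$ almost surely for every $t$.*

The index $v_h$ is the object that a first stage would estimate. Below it is always evaluated at $\gamma_0$.

Let $u_1,\dots,u_J$ be the coordinate vectors and let $u_0=-(u_1+\dots+u_J)$. Write $\partial_j$ for differentiation along $u_j$. Set $W_0=0$ and, for $j\ge1$,

$$
W_j\psi(z)=z^j\psi(z)+
\begin{cases}
-(\Sigma\nabla\psi(z))^j, & \text{probit},\\[4pt]
\displaystyle\int_0^\infty\frac{\psi(z-yu_j)-\psi(z-yu_0)}{e^{y/\sigma}-1}\,dy, & \text{logit}.
\end{cases} \tag{3}
$$

Under logit let $U=\mathbb R^J$. Under probit let $U$ be any nonempty open set on which $f>0$. A *test function* is an element of $C_c^\infty(U)$.

**Lemma 2 (Proxy).** *For $\psi=f$ and for every test function $\psi$,*

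$$
\big((W_j\psi)*g\big)(w)=w^j(\psi*g)(w). \tag{4}
$$

*The function $\rho_j=W_jf/f$ is square integrable under $f$, and $\mathbb E[\rho_j(z_t)\mid w_t]=w_t^j$.*

### 3.2 The Euler Equations

Define the realized return, with future shocks replaced by their proxies:

$$
Y_t(\gamma)=\pi_t(\theta)+\sum_{s>t}\beta^{s-t}\big(\pi_s(\theta)+\rho_{a_s}(z_s)\big).
$$

For alternatives $j\ne l$ and a test function $\psi$, let

$$
m_t^{jl}(\psi;\gamma)=
1\{a_t=j\}\frac{Y_t\,\partial_l\psi+\partial_lW_j\psi}{f}(z_t)
-1\{a_t=l\}\frac{Y_t\,\partial_j\psi+\partial_jW_l\psi}{f}(z_t). \tag{5}
$$

**Theorem 1 (Euler equations).** *Under Assumptions 1 and 2, in every environment, $\gamma=\gamma_0$ satisfies*

$$
\mathbb E[m_t^{jl}(\psi;\gamma)\mid O_t]=0\qquad\text{for all }t,\ j\ne l,\ \psi. \tag{6}
$$

The equation says that a player on the margin between $j$ and $l$ expects the same return from both. It is affine in $\theta$, and under probit it is jointly affine in $(\theta,\Sigma)$.

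### 3.3 The Sharp Identified Set

For $h$ of length $t$, let $Y_{hj}(\gamma)$ be the value of $Y_t(\gamma)$ when the player takes the actions $hj$ and follows his true cutoff rule afterwards. Let $\Phi_{hj}$ be its coefficient on $\theta$, a discounted sum of the vectors $\phi$. Let $\mathcal J_h\subset\mathcal I_h$ be generated by the records and indices $(x_{h'},v_{h'})$ at all initial segments $h'$ of $h$, including $h$.

**Theorem 2 (Sharpness).** *Under Assumptions 1 and 2, the following are equivalent.*

1. *$\gamma\in\Gamma_I$.*
2. *$\gamma$ satisfies (6).*
3. *$G=G_0$, and $\mathbb E[Y_{hj}(\gamma)-Y_{h0}(\gamma)\mid\mathcal J_h]=v_h^j$ almost surely for all $h,j$.*

*If $\beta$ is known, the sharp identified set for $\theta$ is therefore*

$$
\Theta_I=\{\theta:D_h(\theta-\theta_0)=0\text{ a.s. for all }h\}, \tag{7}
$$

*where $D_h$ has rows $\mathbb E[\Phi_{hj}-\Phi_{h0}\mid\mathcal J_h]'$.*

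*Moreover, there is a countable list of triples $(q_t,\psi,\{j,l\})$, with each $q_t$ an indicator function of $O_t$, whose equations $\mathbb E[q_tm_t^{jl}(\psi;\gamma)]=0$ have solution set $\Gamma_I$. The list does not depend on the environment.*

If the researcher observes all the player's information, then $\mathcal J_h=\mathcal I_h$. In that case (7) is the Hotz–Miller identified set of a researcher who knows the true choice probabilities and transitions. Dropping the first stage then loses no identifying power.

## 4 Asymptotic Theory

Consider $N$ independent markets satisfying Assumptions 1 and 2. They share $\gamma_0$, $f$ and the bound on payoff terms, but their environments may differ. Until Theorem 4, $f$ is known.

Fix $L$ choices of $(j,l,\psi)$, each with a sequence of instruments $q_t(O_t)$ bounded by one. Truncate every $Y_t$ after $H$ dates. Let $m_i(\gamma)\in\mathbb R^L$ collect the averages of $q_tm_t^{jl}(\psi;\gamma)$ over $t<T$ in market $i$. This uses $T+H-1$ dates. Define

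$$
\bar m(\gamma)=\frac1N\sum_{i=1}^Nm_i(\gamma),\qquad \widehat\gamma\in\arg\min_\gamma\|\bar m(\gamma)\|.
$$

Under probit with $\beta$ known, $\bar m$ is affine with a slope matrix $\widehat A$, and the unconstrained minimizer is a least squares formula.

**Theorem 3 (Estimation and inference).**

1. *There is a constant $C$, not depending on the environments, such that for all $N,T,H\ge1$,*
$$
\big(\mathbb E\|\bar m(\gamma_0)\|^2\big)^{1/2}\le C\big\{(NT)^{-1/2}+\beta_0^H\big\}.
$$
*The least squares estimator satisfies $\|\widehat\gamma-\gamma_0\|\le\|\bar m(\gamma_0)\|/s_{\min}(\widehat A)$, where $s_{\min}$ is the smallest singular value.*

2. *Let $T$ be fixed, $N\to\infty$ and $\sqrt N\beta_0^H\to0$. At $\gamma_0$,*
$$
\Big(\sum_i m_i\Big)'\Big(\sum_i m_im_i'\Big)^{-1}\Big(\sum_i m_i\Big)\Rightarrow\chi^2_L,
$$
*uniformly over environments for which the eigenvalues of $N^{-1}\sum_i\mathbb E m_im_i'$ exceed a fixed positive constant.*

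3. *Suppose markets are identically distributed, $\beta$ is known, and $\Theta_I=\{\theta_0\}$. Minimize over a compact set of $(\theta,\Sigma)$ or $(\theta,\sigma)$ with the truth in its interior. Use the first $L$ equations of the list in Theorem 2, with $T$ fixed and exceeding their dates. For every sufficiently large fixed $L$, if $\sqrt N\beta^H\to0$,*
$$
\sqrt N(\widehat\gamma-\gamma_0)\Rightarrow N\big(0,(A'A)^{-1}A'\Omega A(A'A)^{-1}\big).
$$
*Here $A$ and $\Omega$ are the expected Jacobian and the variance of the untruncated moments.*

Part 1 applies to a single market, without stationarity or mixing. Inverting the test in part 2 gives a confidence region that does not presume identification. Instruments may be learned on separate markets by any method, and no convergence rate is needed for validity.

**Unknown density of the shifter.** Consider probit with $\Sigma$ in a compact set of positive definite matrices, or logit with known $\sigma$. Let $p_j^G(v)=\mathrm P_G(v+\epsilon\in C_j)$, which is a known function.

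The density enters (5) through finitely many weights $b(z)$ that do not depend on the unknown parameters. Each multiplies an indicator $1\{a=j\}$ of the same date, and each satisfies

$$\mathbb E[b(z)p_j^G(v+z)]=\mathbb E[e(z,v,G)]$$

for a known function $e$:

| Weight $b$ | Target $e(z,v,G)$ |
|---|---|
| $\chi/f$, with $\chi$ known | $\int\chi(y)p_j^G(v+y)\,dy$ |
| $\partial_kf/f$, $k\ge1$ (probit) | $-\partial_kp_j^G(v+z)$ |
| $\rho_j$ (logit) | $\mathbb E[w^j1\{v+w\in C_j\}\mid z]$ |

At each date, replace $(b(z_{it}))_{i\le N}$ by the minimizer over $(b_1,\dots,b_N)$ of

$$
\sup_{v,G}\Big|\frac1N\sum_i\big\{b_ip_j^G(v+z_{it})-e(z_{it},v,G)\big\}\Big|^2+\frac1{N^2}\sum_ib_i^2. \tag{8}
$$

These are minimax balancing weights, as in Hirshberg and Wager (2021). The program is convex and uses only the shifters.

**Theorem 4 (Unknown density).** *In either of these two cases, under the conditions of Theorem 3(3), the estimator computed with the weights (8) satisfies $\widehat\gamma-\gamma_0=O_P(N^{-1/2})$.*

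**The minimax rate.** Let $J=1$, $\epsilon_t\sim N(0,1)$ and $z_t\sim N(0,\tau^2)$, with $\beta$ and $0<\tau\le1/2$ known. The sample consists of $N$ i.i.d. markets observed at dates $0,\dots,H-1$, including the payoff terms of those dates. Let $\mathcal P$ contain all parameters and environments such that $x_0\in\mathbb R^d$, each of $\|\theta\|,\|x_0\|,\|\phi_t\|,|y_t|$ is at most one, and

$$
s_{\min}(A)\ge\frac1{4d},\qquad A=\tau^{-2}\,\mathbb E\Big[x_0z_0\sum_{t\ge0}\beta^t\phi_t'\Big].
$$

**Theorem 5 (Minimax rate).** *With constants depending only on $(d,\beta)$,*

$$
\inf_{\widehat\theta}\sup_{\mathcal P}\mathbb E\|\widehat\theta-\theta\|\asymp\min\Big\{1,\ \frac1{\tau^2\sqrt N}+\beta^H\Big\}.
$$

*The sample version of (1) attains this rate.*

Trajectories of logarithmic length are thus necessary for root-$N$ estimation over this class.

**Models without a shifter.** Consider a binary Markov model with standard logit shocks and no shifter. The agent and the researcher observe i.i.d. states $s_t\sim U[0,1]$. Apart from its shock, action $a$ pays $\theta a+y_t$, where the recorded outcome $y_t\in\{-1,1\}$ has mean $\mu_a(s_t)$. Equivalently, $y_t$ is part of the next state and pays $y_t/\beta$ then. The choice probability is $p=\Lambda(\theta+\mu_1-\mu_0)$, with $\Lambda$ logistic.

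Let $\mathcal M(r)$ contain the models in which the first-stage estimates $\widehat\mu_0=\widehat\mu_1=0$ and $\widehat p=1/2$ have uniform error at most $r$.

**Theorem 6 (Necessity of the first-stage rate).** *For every $0<r\le1$, every finite sample size and every estimator,*

$$
\sup_{\mathcal M(r)}\mathrm P\big(|\widehat\theta-\theta|\ge r^2/80\big)\ge1/2.
$$

*If $s_t$ is unobserved, $\theta$ is not point identified at some of these models.*

Hence an error guarantee on the first stage, by itself, yields root-$N$ estimation only if $r=O(N^{-1/4})$. The proof uses the mixture method of Robins et al. (2009), in the formulation of Balakrishnan, Kennedy and Wasserman (2023).

## 5 Appendix

**Notation.** Constants $c,C$ may change between lines. The Fourier transform is $\widehat\chi(\zeta)=\int e^{i\zeta'z}\chi(z)\,dz$. The density $g$ is a Schwartz function in both families. For a proper subset $B\subset\mathcal A$ and a Schwartz function $\chi$, put $\partial_B=\prod_{k\in B}\partial_k$ and

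$$
I_B\chi(v)=\int_{\mathbb R_+^B}\chi\Big(-v-\sum_{k\in B}c_ku_k\Big)dc,\qquad I_\emptyset\chi(v)=\chi(-v).
$$

**Lemma 3 (Choice regions).**

1. *$\int\chi(w)1\{v+w\in C_j\}\,dw=I_{\mathcal A\setminus\{j\}}\chi(v)$.*
2. *$I_B\partial_l\chi=I_{B\setminus\{l\}}\chi$ for $l\in B$. In particular, $I_B\partial_B\chi(v)=\chi(-v)$.*
3. *If $B=\mathcal A\setminus\{j,l\}$, then $I_B\chi(v)$ evaluates $\chi$ only at points $w$ with $v^j+w^j=v^l+w^l$.*

*Proof.* For $y=-\sum_{k\in\mathcal A}c_ku_k$ we have $y^j-y^l=c_l-c_j$. This gives part 3. It also shows that $C_j$ is the cone generated by $\{-u_k:k\ne j\}$. These vectors have determinant $\pm1$, which gives part 1. Part 2 is the fundamental theorem of calculus in $c_l$. ∎

*Proof of Proposition 1.* Let $\eta_t=z_t+\epsilon_t$, with variance $\nu=\kappa\tau^2$. Put

$$
R_t=\sum_{s\ge t}\beta^{s-t}(\pi_s+a_sw_s),\qquad X_t=\sum_{s\ge t}(\beta\varrho)^{s-t}a_s.
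$$

Consider the deviation that feeds $\eta_t+cq_t$ into the strategy in place of $\eta_t$. It is feasible because $q_t$ is known before $\eta_t$. By a change of variables in $\eta_t$, its payoff is

$$
\mathbb E\Big[e^{cq_t\eta_t/\nu-c^2q_t^2/(2\nu)}\big(R_0-cq_t\beta^tX_t\big)\Big].
$$

This is maximized at $c=0$. We may differentiate under the expectation because $q_t$ and $X_t$ are bounded and $R_0$ is square integrable. The instrument and the payoffs before $t$ are independent of $\eta_t$, so the first-order condition is

$$\mathbb E[q_t\eta_tR_t]=\nu\,\mathbb E[q_tX_t].$$

The Gaussian variables $n_s=\kappa z_s-\eta_s$ are independent of one another and of $(\omega,(\eta_r)_r)$, with variance $\kappa^2\tau^2-\nu$. Since $\kappa Z_s=w_s+\sum_{r\le s}\varrho^{s-r}n_r$,

$$
\mathbb E\Big[q_t\kappa z_t\sum_{s\ge t}\beta^{s-t}(\pi_s+\kappa a_sZ_s)\Big]
=\mathbb E[q_t\eta_tR_t]+(\kappa^2\tau^2-\nu)\mathbb E[q_tX_t]
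=\kappa^2\tau^2\,\mathbb E[q_tX_t].
$$

Dividing by $\kappa$ gives (1). ∎

## 6 Proofs from Section 3

*Proof of Lemma 1.* System (2) defines a $\beta$-contraction on adapted families $(V_h)$ under the norm $\sup_h\|V_h\|_\infty$. This gives existence and uniqueness.

For any strategy, the event $\{h_{t+1}=hj\}$ is determined by $\mathcal I_h$ and the shocks up to $t$. These shocks are independent of $\omega$, and $w_t$ is independent of $(\omega,h_t)$. Therefore

$$
\mathbb E[\pi_t+\beta V_{h_{t+1}}]=\mathbb E Q_{h_ta_t},\qquad
\mathbb E V_{h_t}=\mathbb E\max_j(Q_{h_tj}+w_t^j).
$$

Multiplying by $\beta^t$ and summing shows that the strategy's payoff is

$$
\mathbb E V_\emptyset-\sum_t\beta^t\,\mathbb E\Big[\max_j(Q_{h_tj}+w_t^j)-Q_{h_ta_t}-w_t^{a_t}\Big].
$$

Every bracket is nonnegative, and all vanish exactly under the cutoff rule. Ties have probability zero. ∎

*Proof of Lemma 2.* Write $W_j\psi=z^j\psi+K_j\psi$ for $j\ge1$. Finite Fisher information implies $\nabla f\in L^1$. The integral in (3) converges in $L^1$, because its numerator has $L^1$ norm at most $Cy\|\nabla\psi\|_1$. Thus $K_j$ is a Fourier multiplier with symbol

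$$
k_j(\zeta)=i(\Sigma\zeta)^j
\qquad\text{or}\qquad
k_j(\zeta)=\int_0^\infty\frac{e^{iy\zeta'u_j}-e^{iy\zeta'u_0}}{e^{y/\sigma}-1}\,dy. \tag{9}
$$

In the two cases,

$$
\widehat g(\zeta)=e^{-\zeta'\Sigma\zeta/2}\qquad\text{or}\qquad
\widehat g(\zeta)=\prod_{k=0}^J\Gamma(1-i\sigma\zeta'u_k).
$$

Neither has a real zero, and both satisfy $k_j=-i\partial_j\widehat g/\widehat g$. For logit this follows from the digamma formula

$$
\frac{\Gamma'}{\Gamma}(1+b)-\frac{\Gamma'}{\Gamma}(1+a)=\int_0^\infty\frac{e^{-ay}-e^{-by}}{e^y-1}\,dy,\qquad \operatorname{Re}a,\operatorname{Re}b>-1.
$$

Consequently $(K_j\psi)*g=\psi*(\epsilon^jg)$. Adding $(z^j\psi)*g$ gives (4). Since $W_jf$ vanishes wherever $f$ does, the case $\psi=f$ gives the conditional mean.

Under probit, $\rho_j$ is square integrable by Assumption 2. Under logit, that assumption gives

$$
|\chi(z-yu_j)-\chi(z-yu_0)|\le Cy(1+y)^Cf(z) \tag{10}
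$$

for $\chi=f$, so $\rho_j-z^j$ is bounded. ∎

I record some consequences. Bound (10) also holds for a test function $\chi$. Indeed, its left side is at most $Cy$, and is zero unless $z$ lies within $\sqrt J\,y$ of the support of $\chi$, where $f(z)\ge c(1+y)^{-C}$. Hence $\partial_l\psi/f$ and $\partial_lW_j\psi/f$ are bounded in both families. Under logit, the derivatives of these functions and of $\rho_j$ with respect to $\sigma$ are bounded, locally uniformly in $\sigma$. Finally, $W_j$ maps Schwartz functions to Schwartz functions by (9).

*Proof of Theorem 1.* I compute the conditional mean at an arbitrary $\gamma$. Let $g_0$ and $W_j^0$ correspond to $G_0$, and define

$$
\Delta_j=W_j-W_j^0,\qquad Q^\gamma_{hj}=\mathbb E[Y_{hj}(\gamma)\mid\mathcal I_h],\qquad
\xi_h^j=Q^\gamma_{hj}-Q^\gamma_{h0}-v_h^j.
$$

The variables $Q^\gamma$ and $\xi$ are uniformly bounded, since payoff terms are bounded and future shifters are independent of $\omega$.

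**Step 1. The conditional mean.** Fix $h$ of length $t$. Let $\mathcal G_h$ be generated by $\mathcal I_h$ and the shocks before $t$. The variable $Y_{hj}$ depends only on $\omega$ and the shocks after $t$, so

$$\mathbb E[Y_{hj}\mid\mathcal G_h,z_t,\epsilon_t]=Q^\gamma_{hj}.$$

Put $B=\mathcal A\setminus\{j,l\}$. On $\{h_t=h\}$, Lemmas 1 and 3 show that the first term of (5) has conditional mean

$$
I_{\mathcal A\setminus\{j\}}\partial_l\big[(Q^\gamma_{hj}\psi+W_j\psi)*g_0\big](v_h)
=I_B\big[(Q^\gamma_{hj}\psi+W_j\psi)*g_0\big](v_h).
$$

The second term gives the same expression with $l$ in place of $j$, and the same set $B$. Subtract, apply (4) to $W^0$, and use Lemma 3(3). On $\{h_t=h\}$ this yields

$$
\mathbb E[m_t^{jl}(\psi;\gamma)\mid\mathcal G_h]
=(\xi_h^j-\xi_h^l)\,I_B[\psi*g_0](v_h)+I_B\big[((\Delta_j-\Delta_l)\psi)*g_0\big](v_h). \tag{11}
$$

**Step 2. The proxy preserves values.** By definition,

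$$
Y_{hj}=\pi_{hj}(\theta)+\beta\sum_k1\{v_{hj}+w_{t+1}\in C_k\}\big(\rho_k(z_{t+1})+Y_{hjk}\big).
$$

If $G=G_0$, Lemma 2 therefore gives

$$
\begin{aligned}
Q^\gamma_{hj}&=\mathbb E[\pi_{hj}(\theta)+\beta V^\gamma_{hj}\mid\mathcal I_h],\\
V^\gamma_h&:=\sum_j\int(Q^\gamma_{hj}+w^j)1\{v_h+w\in C_j\}(f*g_0)(w)\,dw.
\end{aligned} \tag{12}
$$

This system is a $\beta$-contraction. At $\gamma_0$ it is also solved by the solution of (2). Hence $\xi=0$ at $\gamma_0$. Since $\Delta=0$ as well, (11) vanishes. On $\{h_t=h\}$ the history $O_t$ is $\mathcal G_h$-measurable, and (6) follows. ∎

*Proof of Theorem 2.* Statement 1 implies statement 2 by Theorem 1, because (6) depends only on $\gamma$ and the law of the data. Steps 1 and 2 show that statement 2 implies statement 3. Step 3 shows that statement 3 implies statement 1.

**Step 1. The shock distribution.** Use (11) with $t=0$, $l=0$ and $\psi=\partial_B\chi$, where $\chi$ is a test function. Drop the subscript $h=\emptyset$. The operator $\Delta_j$ is a Fourier multiplier, so it commutes with derivatives and convolutions. Lemma 3(2) gives $\int\chi(z)F(-z)\,dz=0$, where

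$$
F(y)=\mathbb E\big[\xi^jg_0(y-v)+(\Delta_jg_0)(y-v)\big].
$$

Thus $F$ vanishes on $-U$. Under logit this is all of $\mathbb R^J$. Under probit $F$ is real analytic, so again $F\equiv0$.

Let $\delta_j$ be the symbol of $\Delta_j$. Taking Fourier transforms and dividing by $\widehat g_0$ gives

$$
\delta_j(\zeta)\,\mathbb E e^{i\zeta'v}=-\mathbb E[\xi^je^{i\zeta'v}].
$$

Both expectations are entire functions because $v$ is bounded. Analytic continuation to $\zeta=-is$, with $s$ real, yields

$$
|\delta_j(-is)|\le\|\xi^j\|_\infty \tag{13}
$$

within the strip where the symbols (9) are holomorphic.

Under probit, $\delta_j(-is)=((\Sigma-\Sigma_0)s)^j$ for all $s$, so (13) forces $\Sigma=\Sigma_0$. Under logit,

$$
k_j(-iru_j)=\int_0^\infty\frac{2\sinh(ry)}{e^{y/\sigma}-1}\,dy
$$

is continuous on $0\le r<1/\sigma$ and diverges as $r\uparrow1/\sigma$. If $\sigma\ne\sigma_0$, then (13) fails as $r\uparrow1/\max(\sigma,\sigma_0)$. Hence $G=G_0$ and $\Delta=0$.

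**Step 2. Past shifters are instruments for past indices.** Fix $h=(j_0,\dots,j_{t-1})$ and $j\ge1$. Let $v_{(0)},\dots,v_{(t)}$ be the indices along $h$, and let $X_h$ be the records along $h$. For a bounded function $c$ and test functions $\chi_0,\dots,\chi_t$, choose

$$
q_t=1\{h_t=h\}\,c(x_0,\dots,x_t)\prod_{s<t}\frac{\partial_{\mathcal A\setminus\{j_s\}}\chi_s}{f}(z_s),
\qquad \psi=\partial_{\mathcal A\setminus\{j,0\}}\chi_t.
$$

This instrument is bounded. Given $\omega$, the indicator of $\{h_t=h\}$ is a product of the independent indicators $1\{v_{(s)}+w_s\in C_{j_s}\}$. Equation (11) and Lemma 3 therefore give

$$
0=\mathbb E[q_tm_t^{j0}]=\mathbb E\Big[c(X_h)\,\xi_h^j\prod_{s\le t}(\chi_s*g_0)(-v_{(s)})\Big].
$$

Define the finite signed measure

$$\mu(S)=\mathbb E\big[c(X_h)\,\xi_h^j\,1\{(v_{(0)},\dots,v_{(t)})\in S\}\big].$$

Since the $\chi_s$ are arbitrary, $\mu*g_0^{\otimes(t+1)}$ vanishes on $(-U)^{t+1}$. As in Step 1, it vanishes everywhere. The function $\widehat g_0$ has no real zero, so $\mu=0$. This holds for every $c$, and hence $\mathbb E[\xi_h^j\mid\mathcal J_h]=0$. That is statement 3.

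**Step 3. A rationalizing environment.** Keep $\omega$ and all records, and replace $\mathcal I_h$ by $\mathcal J_h$. This is an environment, since $x_h$ is $\mathcal J_h$-measurable and $\mathcal J_h\subset\mathcal J_{hj}$. Put

$$
Q^*_{hj}=\mathbb E[Q^\gamma_{hj}\mid\mathcal J_h],\qquad V_h^*=\mathbb E[V_h^\gamma\mid\mathcal J_h].
$$

The index $v_h$ is $\mathcal J_h$-measurable. Conditioning (12) therefore shows that $(Q^*,V^*)$ satisfies (12) with $\mathcal J$ in place of $\mathcal I$.

By statement 3, $Q^*_{hj}-Q^*_{h0}=v_h^j$. The indicator in (12) thus selects a maximizer of $Q^*_{hj}+w^j$. Hence $(Q^*,V^*)$ solves (2) in the new environment at $\gamma$. By Lemma 1 the original cutoff rule is optimal there, and it generates the same data. So $\gamma\in\Gamma_I$.

**Step 4. The remaining claims.** If $(\beta,G)=(\beta_0,G_0)$, then $Y_{hj}(\gamma)-Y_{hj}(\gamma_0)=\Phi_{hj}'(\theta-\theta_0)$. This gives (7).

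For the list, take the indicators of a countable $\pi$-system that generates $\sigma(O_t)$ and contains the whole space. These enforce (6) for a given $\psi$. Take $l=0$ and $\psi=\partial_{\mathcal A\setminus\{j,0\}}\chi$, where $\chi$ runs over bump functions in $U$ with rational centers and radii. A continuous function orthogonal to all these bumps vanishes on $U$, which is all that Steps 1 and 2 require. ∎

## 7 Proofs from Section 4

*Proof of Theorem 3.* Let $M_t\in\mathbb R^L$ be the untruncated date-$t$ moment vector in one market, evaluated at $\gamma_0$. Write $\beta=\beta_0$ and $\rho=(\rho_1,\dots,\rho_J)$. The bounds following Lemma 2 give

$$
\|M_t\|\le C\sum_{k\ge0}\beta^k\big(1+\|\rho(z_{t+k})\|\big). \tag{14}
$$

This envelope is square integrable, and its law does not depend on the environment. Likewise, the terms of $M_t$ dated $t+k$ or later have $L^2$ norm at most $C\beta^k$.

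**Part 1.** For $s>t$, the terms of $M_t$ dated before $s$ are functions of $O_s$. By Theorem 1 they are orthogonal to $M_s$. Hence $|\mathbb E M_t'M_s|\le C\beta^{s-t}$, and

$$\mathbb E\Big\|\sum_{t<T}M_t\Big\|^2\le CT.$$

These sums are centered and independent across markets. Truncation changes $\bar m$ by at most $C\beta^H$ in $L^2$. This proves the first bound. The second follows from $\widehat\gamma-\gamma_0=-(\widehat A'\widehat A)^{-1}\widehat A'\bar m(\gamma_0)$.

**Part 2.** Truncation contributes $o_P(N^{-1/2})$ to the mean and $o_P(1)$ to the sample second moments. Along any sequence of environments, (14) makes the squared moments uniformly integrable. The Lindeberg central limit theorem and the weak law of large numbers for second moments then give the $\chi_L^2$ limit. Since the sequence was arbitrary, the convergence is uniform.

**Part 3.** I first show that the Jacobian of the entire list has a trivial kernel. Let $(\dot\theta,\dot W)$ be the change in $(\theta,W)$ induced by a vector in that kernel. Expression (5) is affine in $(\theta,W)$, so all listed equations hold at $(\theta_0+\dot\theta,W^0+\dot W)$. The derivations of (11) and (13) apply unchanged with $\Delta=\dot W$.

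Under probit, (13) gives $\dot\Sigma=0$. Under logit, it says that

$$
\dot\sigma\int_0^\infty 2\sinh(ry)\,\frac{y\,e^{y/\sigma_0}}{\sigma_0^2(e^{y/\sigma_0}-1)^2}\,dy
$$

stays bounded as $r\uparrow1/\sigma_0$, so $\dot\sigma=0$. In both cases $\theta_0+\dot\theta\in\Theta_I$, and thus $\dot\theta=0$.

Some finite initial segment of the list therefore has a Jacobian of full column rank. Its only zero in some open neighborhood of $\gamma_0$ is $\gamma_0$. Outside that neighborhood, the zero sets of successive initial segments are decreasing compact sets with empty intersection. They are empty for large $L$.

For i.i.d. data and a compact parameter set, GMM is consistent and has the stated normal limit if the moments are smooth with square-integrable envelopes, have a unique interior zero, and have a full-rank Jacobian (Newey and McFadden, 1994, Theorems 2.6 and 3.4). These conditions hold here. Truncation changes $\bar m$ and its derivative by $o_P(N^{-1/2})$ uniformly in the parameter, which leaves the expansion unchanged. ∎

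*Proof of Theorem 4.*

**Step 1. The weights balance.** Fix a date and a weight $b$. Evaluate (8) at the true weights $b(z_i)$. The average inside the supremum is the conditional mean, given the shifters, of a centered empirical average of functions

$$\big(b(z)-\ell\big)1\{v+z+\epsilon\in C_j\}.$$

In the three rows of the table, $\ell$ equals $0$, $-(\Sigma^{-1}\epsilon)^k$ and $w^j$ respectively. Under probit, write $\epsilon=\Sigma^{1/2}\tilde\epsilon$ with $\tilde\epsilon$ standard normal.

The indicators describe intersections of $J$ half-spaces, so they form a VC class. The factor $b-\ell$ is a linear combination, with bounded coefficients, of finitely many fixed square-integrable functions. For a class with finite uniform entropy integral and envelope $F$, the expected squared supremum of the centered average is at most $C\,\mathbb EF^2/N$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). By Jensen's inequality, (8) has expectation at most $C/N$ at the true weights, and hence at its minimizer $\widehat b$.

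Put $d_i=\widehat b_i-b(z_i)$ and $S(v)=N^{-1}\sum_id_ip_j^{G_0}(v+z_i)$. The minimizer is unique by strict convexity, so the pairs $(d_i,z_i)$ are exchangeable. It follows that

$$
\mathbb E d_1^2\le C,\qquad \sup_v\mathbb E S(v)^2\le C/N. \tag{15}
$$

**Step 2. Replacing one weight.** For fixed $v,v'$ and $i\ne k$, exchangeability and (15) give

$$
\big|\mathbb E[d_ip_j^{G_0}(v+z_i)\,d_kp_j^{G_0}(v'+z_k)]\big|
\le\frac{N^2\,\mathbb E|S(v)S(v')|+N\,\mathbb E d_1^2}{N(N-1)}\le\frac CN.
$$

Let $(R_i,v_i)_{i\le N}$ be independent of this date's shocks in all markets. Condition on these variables and expand the square to obtain

$$
\mathbb E\Big|\frac1N\sum_iR_id_i1\{v_i+w_i\in C_j\}\Big|^2\le\frac CN\,\mathbb E\Big[\frac1N\sum_iR_i^2\Big]. \tag{16}
$$

**Step 3. Replacing all weights.** In a date-$t$ moment, first replace the estimated weights at each date $s>t$ by the true ones. Here $R_i$ is the product of the date-$t$ instrument, indicator and estimated weight. It is independent of the date-$s$ shocks and has bounded second moment. By (16), these replacements cost at most $C\sum_{s>t}\beta^{s-t}N^{-1/2}$ in $L^2$.

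Next replace the date-$t$ weights. Now $R_i$ is $q_t$, or $q_t$ times a coefficient of the truncated $Y_{h_tj}$. These variables are independent of the date-$t$ shocks, so (16) applies again.

The intercept and slope of $\bar m$ thus change by $O_P(N^{-1/2})$. The limiting slope has full column rank, and the conclusion follows. ∎

*Proof of Theorem 5.* Let $F$ and $n$ be the standard normal distribution function and density, and let $n_\tau$ be the $N(0,1+\tau^2)$ density. Gaussian integration by parts gives

$$
\mathbb E[\tau^{-2}z_0a_0\mid\omega]=n_\tau(v_\emptyset). \tag{17}
$$

**Step 1. Upper bound.** Let $\widehat\theta$ minimize, over the unit ball, the norm of the sample mean $\bar m(\theta)$ of

$$
x_0\Big\{\tau^{-2}z_0\sum_{t<H}\beta^t\big(\pi_t(\theta)+\kappa a_tz_t\big)-\kappa a_0\Big\}.
$$

By (1), the untruncated expression has mean $A(\theta-\theta_0)$. Since $\kappa\le2/\tau^2$, the intercept and slope have $L^2$ norm at most $C/\tau^2$.

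Given $(\omega,z_0,\epsilon_0)$, the omitted sum over $t\ge H$ has a mean of the form $r_{a_0}(\omega)$. Lemma 2 allows $\kappa z_t$ to be replaced by $w_t$ in this mean, so $|r_a|\le C\beta^H$ uniformly in $\tau$. By (17), the truncation bias has norm

$$\big\|\mathbb E[x_0(r_1-r_0)n_\tau(v_\emptyset)]\big\|\le C\beta^H.$$

Therefore $Z=\sup_{\|\theta\|\le1}\|\bar m(\theta)-A(\theta-\theta_0)\|$ satisfies $\mathbb EZ\le C\{\tau^{-2}N^{-1/2}+\beta^H\}$. The bound follows from $\|\widehat\theta-\theta_0\|\le\min(2,8dZ)$.

For the lower bounds, let $x_0$ be uniform on the coordinate vectors, $\phi_0=a_0x_0$, $\phi_t=0$ for $t>0$, and $\theta=\vartheta(1,\dots,1)'$. If $|v_\emptyset|\le1/2$, then $n_\tau(v_\emptyset)>1/4$, so (17) verifies the condition on $A$.

**Step 2. Trajectory length.** Set $y_H=-\vartheta\beta^{-H}a_0$ and all other $y_t=0$. Every index is zero. The values $\vartheta=0$ and $\vartheta=\beta^H/\sqrt d$ generate the same sample law, so the risk is at least $\beta^H/2$.

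**Step 3. Shifter strength.** The functions $1,F(v),n(v),vn(v)$ are linearly independent on $(-1/2,1/2)$. Choose points $v_1,\dots,v_4$ there at which they give linearly independent vectors in $\mathbb R^4$. Products and quotients of vectors below are coordinatewise.

The player privately observes a type $k\in\{1,2,3,4\}$, drawn with probabilities $p$ independently of $x_0$. He then acts and receives $y_0\in\{-1,1\}$ with mean $\mu_a(k)$. Later payoff terms are zero. In the baseline, $\vartheta=0$, $p$ is uniform, $\mu_0=0$ and $\mu_1=v$.

For small $\delta>0$, define $\eta\in\mathbb R^4$ by

$$
\langle\eta,1\rangle=\langle\eta,F\rangle=\langle\eta,n\rangle=0,\qquad
\langle\eta,vn\rangle=\delta\langle p,n\rangle.
$$

Put $p'=p+\eta$ and $D=p'(v-\delta)-pv$. Then $\eta$ and $D$ are $O(\delta)$, and $\langle D,n\rangle=0$. Choose a vector $b=O(\delta)$ with

$$
\langle b,F\rangle=-\langle D,F\rangle,\qquad\langle b,1-F\rangle=\langle b,n\rangle=0.
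$$

The alternative has $\vartheta=\delta$, type probabilities $p'$, and means $\mu_0'=b/p'$ and $\mu_1'=\mu_0'+v-\delta$. It belongs to $\mathcal P$ for small $\delta$, and type $k$ has index $v_k$ in both models.

Given $z_0=z$, the differences between the models in the means of $a_0$, $a_0y_0$ and $(1-a_0)y_0$ are

$$
\langle\eta,F(v+z)\rangle,\qquad\langle b+D,F(v+z)\rangle,\qquad\langle b,1-F(v+z)\rangle.
$$

Each vanishes at $z=0$ together with its first derivative. The four cell probabilities of $(a_0,y_0)$ therefore differ by at most $C\delta z^2$. Each baseline cell has probability at least $F(-|z|-1/2)/4\ge ce^{-z^2}$, and later dates carry no further information.

Since $\tau\le1/2$, the chi-squared divergence per market is at most

$$C\delta^2\,\mathbb E[z_0^4e^{z_0^2}]\le C\delta^2\tau^4.$$

Take $\delta=c\min\{1,\tau^{-2}N^{-1/2}\}$ with $c$ small. The two sample laws then have total variation distance at most $1/2$, and Le Cam's two-point bound gives risk at least $c\delta$. Combining this with Step 2 completes the proof. ∎

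*Proof of Theorem 6.* Put $b=r/6$, $c=\tanh(b/2)$ and $\delta=2bc$. Then $\delta>r^2/40$. For a function $e:[0,1]\to\{-1,1\}$, consider two models:

$$
\begin{array}{lll}
\theta=0, & \mu_0=0, & \mu_1=be;\\
\theta=\delta, & \mu_0=b(e+c), & \mu_1=\mu_0+be-\delta.
\end{array}
$$

Both have $p=\Lambda(be)=(1+ce)/2$ and $|\mu_a|\le5b$, so both belong to $\mathcal M(r)$. If $e$ is a fair random sign, the second model satisfies

$$
\mathbb E[\mu_0(1-p)]=0,\qquad\mathbb E[(\mu_0-\delta)p]=bc-\delta/2=0.
$$

Averaged over $e$, the models thus give the same law of $(a,y)$. When $s_t$ is unobserved, taking $e=1$ on half of the interval and $e=-1$ on the rest proves the last claim.

When $s_t$ is observed, divide $[0,1]$ into $K$ equal cells and draw $e$ independently on each. The two mixtures of sample laws agree on the event that all sampled states lie in different cells. The probability of this event tends to one as $K\to\infty$. No estimate can be within $r^2/80$ of both $0$ and $\delta$, and the result follows. ∎
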